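\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\bx}{\mathrm{x}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title[A logarithmic obstruction to blow-up]{A logarithmic obstruction to the blow-up of Yang-Mills fields in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider sequences of Yang-Mills connections with bounded energy on a closed four-manifold that is conformally flat near the concentration points. We prove a balancing law of degree four for the curvatures at the ends of the shortest necks of the bubble tree. Unlike the known quadratic laws, it is a sum of squares when one end of each of these necks is an instanton. It follows that if a single anti-self-dual bubble forms on an arbitrary Yang-Mills connection, then the self-dual curvature of that connection at the concentration point is fixed by the holonomy of the bubble. For $SU(2)$, it vanishes. The compact structure group and the charge are arbitrary, and no nondegeneracy is assumed. The proof isolates the first logarithmic term in the energy of a long cylinder and shows that analytic terms cannot cancel it.
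\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g)$ be a closed, connected, oriented Riemannian four-manifold and let $G$ be a compact Lie group, with an invariant inner product on its Lie algebra $\mathfrak g$. We study critical points of
\[
\mathcal{YM}(D)=\int_M\abs{F_D}^2dV_g
\]
on a principal $G$-bundle over $M$. By Uhlenbeck's theorems \cite{U1,U2}, a sequence $D_k$ of critical points with bounded energy has a subsequence converging to a Yang-Mills connection $D_\infty$ away from finitely many points, and the missing energy reappears in bubbles. Suppose for the moment that there is one concentration point $\bx_0$ and one bubble, a non-flat Yang-Mills connection $D_b$ on $S^4=\Real^4\cup\{\infty\}$. The following problem was raised by Yin \cite{Y}.

\smallskip
{\bf Question.} Which pairs $(D_\infty,D_b)$ arise in this way?
\smallskip

When both connections are anti-self-dual (ASD), or both are self-dual (SD), the gluing theory of Taubes \cite{T1,T2} meets no local obstruction. To describe what is known in the other cases, assume that $g$ is conformally flat near $\bx_0$. Take oriented conformal coordinates $x$ there, and use $y=x/\abs x^2$ near the point $\infty$ of the bubble. Put
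\[
\Phi_{\pm,1}=dx_{12}\pm dx_{34},\quad \Phi_{\pm,2}=dx_{13}\mp dx_{24},\quad \Phi_{\pm,3}=dx_{14}\pm dx_{23},
\]
where $dx_{ij}=dx_i\wedge dx_j$. As in \cite{Y}, write
\begin{equation}\label{eqn:FLR}
F_{D_\infty}(\bx_0)=\sum_{\pm,i}F^L_{\pm,i}\,\Phi_{\pm,i},\qquad F_{D_b}(\infty)=\sum_{\pm,i}F^R_{\mp,i}\,\Phi_{\pm,i}(y).
\end{equation}
The inversion reverses orientation, so on both sides the subscript $+$ marks the SD part of the curvature. The sequence identifies the two fibers (Section \ref{sub:tree}), and we regard all twelve coefficients as elements of $\mathfrak g$. Yin proved that
\begin{equation}\label{eqn:yin}
\langle F^L_{\pm,i},F^R_{\mp,j}\rangle=\langle F^L_{\pm,j},F^R_{\mp,i}\rangle,\qquad \sum_{\pm,i}\langle F^L_{\pm,i},F^R_{\mp,i}\rangle=0.
\end{equation}
Gauvrit \cite{G} extended these Pohozaev identities to general metrics and to bubble trees, and obtained further constraints from gauge invariance. Waldron and Yin \cite{WY} found another obstruction, valid for every metric, when $D_\infty$ is an unobstructed instanton. They used it to exclude the $SU(2)$ bubble trees on $S^4$ made of one SD instanton of unit charge and ASD instantons.

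All these conditions come from the leading term of the interaction between the limit and the bubble. For a general limit they leave a good deal of room. If $D_b$ is the ASD one-instanton, for instance, \eqref{eqn:yin} only asks that the $3\times3$ matrix $F^+_{D_\infty}(\bx_0)$ be symmetric and traceless in a suitable frame. Our main result removes this freedom.

\begin{thm}\label{thm:main}
Let $D_k$ converge to $D_\infty$ with a single bubble $D_b$ at $\bx_0$, and let $g$ be conformally flat near $\bx_0$.

(1) If $D_b$ is ASD, then each $F^L_{+,i}$ is fixed by the holonomy group of $D_b$ at $\infty$. In particular, if $G$ is $SU(2)$ or $SO(3)$, then
\[
F^+_{D_\infty}(\bx_0)=0.
\]

(2) If $D_\infty$ is ASD, then $[F^L_{-,i},F^R_{+,j}]=0$ for all $i,j$. If $G$ is $SU(2)$ or $SO(3)$, then $F_{D_\infty}(\bx_0)=0$ or $F^+_{D_b}(\infty)=0$. If $M$ is the round sphere, then each $F^R_{+,j}$ is fixed by the holonomy group of $D_\infty$ at $\bx_0$.

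The same statements hold with SD and ASD exchanged.
\end{thm}

\begin{rem}
In each part the other connection is an arbitrary Yang-Mills connection, which may be reducible, degenerate or non-minimal. For general $G$ the conclusion of (1) cannot be improved to vanishing. Indeed, on $S^4$ take any Yang-Mills $G_1$-connection together with a concentrating family of ASD $G_2$-instantons, and let $G=G_1\times G_2$.
\end{rem}

Theorem \ref{thm:main} comes from an identity that holds for every bubble tree. A neck $e$ of the tree joins a point of one component to the point $\infty$ of the next. It therefore has coefficients $F^L,F^R$ as in \eqref{eqn:FLR}, and a scale $r_{k,e}\to0$. After passing to a subsequence, set
\[
\mu_e=\lim_{k\to\infty}\frac{r_{k,e}}{\max_{e'}r_{k,e'}}\in[0,1].
\]
We call $e$ a \emph{shortest neck} if $\mu_e>0$. Form the two $\mathfrak g$-valued matrices
\[
C^\pm_{ij}=[F^L_{\pm,i},F^R_{\mp,j}],
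\]
with symmetric parts $C^\pm_{\rm s}$, antisymmetric parts $C^\pm_{\rm a}$ and traces $\tr C^\pm=\sum_iC^\pm_{ii}$. Define
\begin{equation}\label{eqn:calJ}
\mathcal J_e=\sum_\pm\Big(\abs{C^\pm_{\rm s}}^2+3\abs{C^\pm_{\rm a}}^2\Big)-\frac83\abs{\tr C^+}^2-\sum_{i,j}\big\langle[F^L_{+,i},F^L_{-,j}],[F^R_{-,i},F^R_{+,j}]\big\rangle .
\end{equation}

\begin{thm}\label{thm:law}
Let $D_k$ converge to a bubble tree, and let $g$ be conformally flat near the concentration points in $M$. Then $\tr C^++\tr C^-=0$ at every neck, and
\begin{equation}\label{eqn:law}
\sum_e\mu_e^4\,\mathcal J_e=0.
\end{equation}
\end{thm}

The trace identity is the Gauss law, a constraint of the gauge type considered in \cite{G}. The new statement is \eqref{eqn:law}. In the next corollary, an instanton is an SD or ASD connection, possibly flat.

\begin{cor}\label{cor:tree}
In Theorem \ref{thm:law}, suppose that every shortest neck has an instanton at one or both of its ends. Then $C^+=C^-=0$ at every shortest neck. If the bubble at the end of such a neck is ASD and carries no further bubbles, then its holonomy group fixes each $F^L_{+,i}$.
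\end{cor}

\begin{rem}
We say nothing about the longer necks, or about the derivatives of the curvature at a point where it vanishes. When neither end is an instanton, $\mathcal J_e$ has no sign. For example, let $e_1,e_2,e_3$ be an orthonormal basis of $\mathfrak{su}(2)$ with $[e_1,e_2]=e_3$. The data $F^L_{\pm,1}=e_1$ and $F^R_{\mp,1}=\pm e_2$, with all other coefficients zero, satisfy \eqref{eqn:yin} and the Gauss law, and give $\mathcal J_e=-2/3$.
\end{rem}

The proof has three parts. In Section \ref{sec:gauge} we fix a gauge on a neck and solve the Dirichlet problem there. In Section \ref{sec:asymptotic} we expand the energy of the solution in the length $T$ of the neck. With $\lambda=e^{-T}$, the result has the form
\[
S_T=I_0+\lambda^2I_2+\lambda^3I_3+\lambda^4T\,J+O(\lambda^4),
\]
where the coefficients are analytic in the boundary data and $J$ is essentially $-2\mathcal J_e$. The term containing $J$ is not the leading one, and at a degenerate configuration the earlier terms can be of the same size. In Section \ref{sec:proof} we show that they still cannot balance it. After a finite-dimensional reduction as in Simon \cite{S}, they form a real analytic function, and an analytic function cannot produce the factor $T=\log(1/\lambda)$ at its approximate critical points (Lemma \ref{lem:tame}). This step uses the whole of $M$, and it uses that $g$ does not vary with $k$. A Bochner argument on the bubble then gives the statement about holonomy.

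Logarithmic corrections to the instanton--anti-instanton interaction are known in physics, see \cite{BS}, and the quartic form $J$ is closely related to the one-loop dilatation operator \cite{B}. We use neither result.

We end with a consequence for $G=SU(2)$. Suppose that $M$ is locally conformally flat and that $F^+_{D_\infty}$ and $F^-_{D_\infty}$ have no zeros. (A zero is nine conditions on four variables.) By Corollary \ref{cor:tree}, no sequence of Yang-Mills connections converges to $D_\infty$ with one instanton bubble at each of finitely many points, whatever the charges, dualities and relative sizes of the bubbles.

\section{Preliminaries}
\subsection{Bubble trees and the natural identification}\label{sub:tree}
By conformal invariance we may take $g$ flat near the concentration points. We use the standard bubble tree convergence, for which see \cite{WY,G}. The root of the tree carries $D_\infty$. Every other vertex $v$ carries a Yang-Mills connection $D_v$ on $\Real^4\cup\{\infty\}$, possibly flat.

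Each edge, or neck, $e$ comes with a point $x_e$ in the flat coordinates $x$ of its parent, with centers $x_{k,e}\to x_e$, and with scales $r_{k,e}\to0$. The coordinates of its child are $(x-x_{k,e})/r_{k,e}$. In the coordinates of a vertex $v$, the sequence converges to $D_v$ up to gauge, locally smoothly away from the points $x_e$. Finally,
\begin{equation}\label{eqn:noneck}
\lim_{\delta\to0}\limsup_{k\to\infty}\int_{r_{k,e}/\delta\le\abs{x-x_{k,e}}\le\delta}\abs{F_{D_k}}^2=0 .
\end{equation}

For fixed $\delta$, the annulus in \eqref{eqn:noneck} is conformal to $[-T,0]\times S^3$, where
\begin{equation}\label{eqn:tT}
t=\log(\abs{x-x_{k,e}}/\delta),\qquad \lambda=e^{-T}=r_{k,e}/\delta^2.
\end{equation}
Put $\eta(t)=e^t+\lambda e^{-t}$. Trivializations over the neck in which the connection forms are $O(\eta^2)$ induce, in the limit, frames at $x_e$ and at the point $\infty$ of the child. The resulting identification of the two fibers does not depend on the trivializations \cite[Theorem 1.1]{Y}. It is the one used in \eqref{eqn:FLR}. We pass to subsequences without further comment.

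\subsection{Differential forms on $S^3$}\label{sub:forms}
Integrals over $S^3$ are taken with respect to the round probability measure, and from now on the energy is normalized as $\frac1{2\abs{S^3}}\int\abs F^2$. The Laplacian $\Delta=d^*d$ on $S^3$ is nonnegative.

On coclosed one forms, $\curl=*d$ has eigenvalues $\pm2,\pm3,\dots$ \cite{F}. The eigenspace for $\pm2$ is spanned by the forms $\phi_{\pm,i}$ obtained by contracting $\Phi_{\pm,i}$ with the unit normal. Each triple is a positively oriented orthonormal coframe. In the coordinate $t=\log\abs x$,
\begin{equation}\label{eqn:dphi}
d(e^{2t}\phi_{\pm,i})=2\Phi_{\pm,i},\qquad d(e^{-2t}\phi_{\pm,i})=2\Phi_{\pm,i}(y).
\end{equation}

Set $\tau_{ij}=\langle\phi_{+,i},\phi_{-,j}\rangle$ and $\sigma_{ij}=*(\phi_{+,i}\wedge\phi_{-,j})$. The $\tau_{ij}$ are harmonic quadratic polynomials and form an orthogonal matrix, written out in \cite[Section 2.2]{Y}. The Killing fields dual to $\phi_{+,i}$ and $\phi_{-,j}$ commute, so Cartan's formula gives $d\tau_{ij}=-2\sigma_{ij}$. Hence $\sigma_{ij}$ is exact, $\int\tau_{ij}=0$, and
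\begin{equation}\label{eqn:tau}
\Delta\tau_{ij}=8\tau_{ij},\qquad\int\tau_{ij}\tau_{kl}=\tfrac13\delta_{ik}\delta_{jl},\qquad\int\langle\sigma_{ij},\sigma_{kl}\rangle=\tfrac23\delta_{ik}\delta_{jl}.
\end{equation}

\section{Gauge fixing on the neck}\label{sec:gauge}
\subsection{Function spaces}
Let $I$ be an interval of length at least one. Let $\mathcal X(I)$ be the Hilbert space of $\mathfrak g$-valued one forms $A=a+f\,dt$ on $I\times S^3$ such that $a(t)$ is a coclosed form on $S^3$, $f(t)$ has mean zero, and
\[
\norm A^2:=\int_I\int_{S^3}\abs{\dot a}^2+\abs{\curl a}^2+\abs{df}^2<\infty.
\]
Here $df$ is the differential along $S^3$. The curvature of $d+A$ is $dt\wedge E+*B$, with
\[
E=\dot a-df-[a,f],\qquad B=\curl a+\tfrac12*[a\wedge a].
\]
Let $\mathcal B$ be the space of coclosed $\mathfrak g$-valued one forms on $S^3$ of class $H^{1/2}$. The trace $A\mapsto a(t)\in\mathcal B$ is bounded, and it has a bounded right inverse supported in a unit interval. Thus $a\in L^\infty_tL^3$ and $a,f\in L^2_tL^6$, which gives
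\[
\norm{[A\wedge A']}_{L^2}\le C\norm A\norm{A'}
\]
with $C$ independent of $I$. The energy
\[
\mathcal S(A)=\int_I\mathcal L(A)\,dt,\qquad\mathcal L(A)=\frac12\int_{S^3}\abs E^2+\abs B^2,
\]
is therefore a continuous polynomial on $\mathcal X(I)$. Write $\mathcal L=\mathcal L_2+\mathcal L_3+\mathcal L_4$ according to degree. Since $\dot a$ is orthogonal to $df$, the quadratic part of $\mathcal S$ is $\frac12\norm A^2$.

Unless stated otherwise, $\mathcal S'(A)$ acts on test forms whose trace vanishes at the ends of $I$, and $\norm\cdot_*$ is the dual norm. We have
\[
\mathcal S'(A)=LA+N(A),\qquad L(a,f)=(-\ddot a+\curl^2a,\ \Delta f),
\]
where $N$ is the sum of a quadratic term $N_2$ and a cubic term. Let $\abs A_t$ denote the norm of $A$ on $I\cap[t-1,t+1]$, and let $\abs R_t^*$ be the norm of a functional $R$ on test forms supported there. Then $\norm R_*^2\le C\int_I(\abs R^*_t)^2dt$. For bounded $A$ and $A'$,
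\[
\abs{N(A)-N(A')}^*_t\le C(\abs A_t+\abs{A'}_t)\abs{A-A'}_t .
\]
Pointwise $O(\cdot)$ estimates for forms and functionals refer to these local norms. We allow $\mathfrak g\otimes\mathbb C$-valued forms, extending $\mathcal S$ and all other polynomials complex multilinearly.

\subsection{The gauge}
The following slicewise Coulomb gauge is standard on cylinders; compare \cite{MMR}.

\begin{lem}\label{lem:gauge}
Let $D$ be a Yang-Mills connection on $[-T-1,1]\times S^3$ with sufficiently small energy. Over $[-T,0]\times S^3$ there is a smooth trivialization in which $D=d+A$ with $A\in\mathcal X([-T,0])$ and
\[
\norm A\le C\norm{F_D}_{L^2},\qquad\sup_{\{t\}\times S^3}\abs{\nabla^jA}\le C_j\norm{F_D}_{L^2([t-1,t+1]\times S^3)} .
\]
The constants and the smallness condition are independent of $T$.
\end{lem}
\begin{proof}
By $\varepsilon$-regularity, $F_D$ and its covariant derivatives obey the second estimate. By \cite[Theorem 2.5]{U2}, each slice has a gauge with $d^*a=0$ and $\sup\abs a\le C\sup\abs{F_D}$, unique up to a constant element of $G$. For small $a$, the operator $d^*d_a$ is invertible on functions of mean zero. So the implicit function theorem lets us choose these gauges smoothly in $t$. Solving an ODE for the remaining $t$-dependent element of $G$ makes $f(t)$ have mean zero.

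On each slice, $\norm{\curl a}_{L^2}\le C\norm B_{L^2}$ because $a$ is small. Pairing $E$ with $df$ gives $\norm{df}_{L^2}\le C\norm E_{L^2}$, and then $\norm{\dot a}_{L^2}\le C\norm E_{L^2}$. The higher estimates follow from elliptic regularity for the equations defining $B$ and $d^*E=-d^*d_af$, and from $\dot a=E+d_af$.
\end{proof}

\subsection{The Dirichlet problem}
\begin{lem}\label{lem:dirichlet}
There are $\epsilon_1,\epsilon_2>0$ with the following property. Let $I$ be a half line or an interval of length at least two. Prescribe traces in $\mathcal B\otimes\mathbb C$, of norm less than $\epsilon_2$, at its finite ends. Then $\mathcal S'(A)=0$ has exactly one solution with these traces and $\norm A\le\epsilon_1$. It depends holomorphically on the traces, and its norm is at most $C$ times theirs. If $V$ has the same traces and $\norm V\le\epsilon_1$, then
\begin{equation}\label{eqn:approx}
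\norm{A-V}\le C\norm{\mathcal S'(V)}_*,\qquad\abs{\mathcal S(A)-\mathcal S(V)}\le C\norm{\mathcal S'(V)}_*^2 .
\end{equation}
\end{lem}
\begin{proof}
The Hessian $\mathcal S''(0)$ is the inner product, and $\norm{\mathcal S''(A)-\mathcal S''(0)}\le C\norm A$ near $0$, uniformly in $I$. The contraction principle gives the solution and the first estimate. Taylor's formula at the critical point $A$ gives the second.
\end{proof}

For $I=[-T,0]$, with traces $\alpha$ at $t=0$ and $\beta$ at $t=-T$, we denote the energy of the solution by $S_T(\alpha,\beta)$. For $I=(-\infty,0]$ we denote the solution by $u=u(\alpha)$ and its energy by $S_\infty(\alpha)$. Reflection gives a solution $v=v(\beta)$ on $[0,\infty)$, with energy $S_\infty(\beta)$. For small real $\alpha$,
\begin{equation}\label{eqn:coercive}
S_\infty''(\alpha)(\dot\alpha,\dot\alpha)=\mathcal S''(u)(\dot u,\dot u)\ge\tfrac12\norm{\dot u}^2\ge c\norm{\dot\alpha}_{H^{1/2}}^2,
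\end{equation}
where $\dot u$ is the derivative of $u(\alpha)$ in the direction $\dot\alpha$.

\section{Asymptotic analysis of the energy}\label{sec:asymptotic}
We decrease $\epsilon_2$ when necessary.

\subsection{The lowest modes}
For triples $X,Y\in\mathfrak g^3$, put $(X\times Y)_i=\frac12\sum\epsilon_{ijk}[X_j,Y_k]$. This product is symmetric. For a finite sum $h(t)$ of exponentials, let $[h]_0$ be its constant term. Given $P^\pm,Q^\pm\in\mathfrak g^3$, consider the solution
\[
A_1=\sum_{\pm,i}\big(P^\pm_ie^{2t}+Q^\pm_ie^{-2t}\big)\phi_{\pm,i}
\]
of $LA_1=0$. Set $C^\pm_{ij}=[P^\pm_i,Q^\pm_j]$ and $Z_{ij}=[P^+_i,Q^-_j]-[Q^+_i,P^-_j]$. The next lemma is proved in Appendix \ref{app:compute}.

\begin{lem}\label{lem:compute}
The equation $LA_2=-N_2(A_1)$ has the solution
\begin{align*}
A_2={}&\sum_{\pm,i}\pm\Big(\tfrac12P^\pm\times P^\pm e^{4t}-3P^\pm\times Q^\pm+\tfrac12Q^\pm\times Q^\pm e^{-4t}\Big)_i\phi_{\pm,i}\\
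&+\tfrac12\sum_{i,j} Z_{ij}\tau_{ij}\,dt.
\end{align*}
The number $J:=[\mathcal L_4(A_1)-\mathcal L_2(A_2)]_0$ is given by
\begin{equation}\label{eqn:J}
\begin{split}
J={}&\sum_\pm\Big(2\abs{\tr C^\pm}^2-2\abs{C^\pm_{\rm s}}^2-6\abs{C^\pm_{\rm a}}^2\Big)-\tfrac43\langle\tr C^+,\tr C^-\rangle\\
&+2\sum_{i,j}\big\langle[P^+_i,P^-_j],[Q^+_i,Q^-_j]\big\rangle .
\end{split}
\end{equation}
\end{lem}

\subsection{Expansion on a half cylinder}
\begin{lem}\label{lem:half}
We have
\[
u(\alpha)=e^{2t}u_2+e^{3t}u_3+e^{4t}(\tilde u_4+h_4)+O(e^{9t/2}),
\]
where all terms are bounded holomorphic functions of $\alpha$. The forms $u_2,u_3,h_4$ are eigenforms of $\curl^2$ with eigenvalues $4,9,16$. If $u_2=\sum P^\pm_i\phi_{\pm,i}$, then $e^{4t}\tilde u_4$ is the part of $A_2$ proportional to $e^{4t}$.
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:linear} to $Lu=-N(u)$ four times. With $\gamma=3/2$, it shows that the contraction in Lemma \ref{lem:dirichlet} also works in the stronger norm $\sup_te^{-3t/2}\abs\cdot_t$. By uniqueness, $u=O(e^{3t/2})$.

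Then $N(u)=O(e^{3t})$, and $\gamma=5/2$ gives $u=e^{2t}u_2+O(e^{5t/2})$. Now $N(u)=O(e^{4t})$, and $\gamma=7/2$ gives $u=e^{2t}u_2+e^{3t}u_3+O(e^{7t/2})$. Finally, $N(u)=N_2(e^{2t}u_2)+O(e^{5t})$, so $L(u-e^{4t}\tilde u_4)=O(e^{5t})$ by Lemma \ref{lem:compute}, and we take $\gamma=9/2$.
\end{proof}

By reflection, $v(\beta)$ has the same kind of expansion in powers of $e^{-s}$, $s\in[0,\infty)$. Write its first term as $e^{-2s}v_2$, with $v_2=\sum Q^\pm_i\phi_{\pm,i}$. Formula \eqref{eqn:J} now defines a holomorphic function $J(\alpha,\beta)$. On $[-T,0]$ we evaluate $v$ at $s=t+T$.

\subsection{Expansion on the neck}
\begin{prop}\label{prop:expand}
There are holomorphic functions $I_2,I_3$, defined for small $(\alpha,\beta)$, such that for large $T$ and $\lambda=e^{-T}$,
\begin{equation}\label{eqn:expand}
S_T(\alpha,\beta)=S_\infty(\alpha)+S_\infty(\beta)+\lambda^2I_2+\lambda^3I_3+\lambda^4T\,J+\mathcal R,
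\end{equation}
\begin{equation}\label{eqn:remainder}
\abs{\mathcal R}+\norm{\nabla_{\alpha,\beta}\mathcal R}+\abs{\partial_T\mathcal R}\le C\lambda^4 .
\end{equation}
Moreover, the solution $A$ of the Dirichlet problem satisfies $\abs{A-u-v}_t\le C\lambda^2$.
\end{prop}

\begin{proof}
Call a quantity \emph{regular} if it has the form $\lambda^2c_2+\lambda^3c_3+O(\lambda^4)$, with $c_2,c_3$ holomorphic in $(\alpha,\beta)$ and independent of $T$. All estimates below are uniform in small complex $(\alpha,\beta)$.

{\bf Step 1.} The energy of $u+v$. The energies of $u$ and $v$ on $[-T,0]$ differ from $S_\infty(\alpha)$ and $S_\infty(\beta)$ by $O(\lambda^4)$. Every term of $\mathcal L(u+v)-\mathcal L(u)-\mathcal L(v)$ is multilinear, with at least one factor $u$ and one factor $v$. Its integral over a unit interval is bounded by the product of the local norms.

Insert the expansions. The factors $u$ together contribute pure exponentials $e^{nt}$, $2\le n\le4$, and a remainder $O(e^{9t/2})$. The same holds for $v$ in the variable $-s$. Two pure exponentials give
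\[
\int_{-T}^0e^{nt}e^{-m(t+T)}dt=\begin{cases}(\lambda^m-\lambda^n)/(n-m),&n\ne m,\\ \lambda^nT,&n=m.\end{cases}
\]
A remainder paired with $e^{-ms}$ gives $\lambda^m$ times a convergent integral over $(-\infty,0]$, up to an error $O(\lambda^{9/2})$. The same holds with the two ends exchanged. Two remainders give $O(\lambda^{9/2}T)$. Hence
\[
\mathcal S(u+v)=S_\infty(\alpha)+S_\infty(\beta)+T(\lambda^2d_2+\lambda^3d_3+\lambda^4d_4)+\text{regular terms},
\]
where $d_n$ collects the pairs of pure exponentials with $m=n$. For $n=2,3$ only $\mathcal L_2$ contributes, and
\[
d_n=\int_{S^3}-n^2\langle u_n,v_n\rangle+\langle\curl u_n,\curl v_n\rangle=0 .
\]

{\bf Step 2.} The boundary values. Let $c_L$ be the extension of the trace of $v$ at $t=0$, supported in $[-1,0]$. Let $c_R$ be the corresponding extension of the trace of $u$ at $t=-T$. Then $V_0=u+v-c_L-c_R$ has traces $\alpha$ and $\beta$. The forms $c_L$ and $c_R$ are regular (the latter as a function of $s$). Also $v=O(\lambda^2)$ on the support of $c_L$, and $u=O(\lambda^2)$ on that of $c_R$. Letting $\mathcal S'$ act on forms with nonzero trace, we get
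\[
\mathcal S(V_0)-\mathcal S(u+v)=-\mathcal S'(u)c_L-\mathcal S'(v)c_R+O(\lambda^4),
\]
which is regular.

{\bf Step 3.} The interior correction. Since $u$ and $v$ are solutions,
\[
\mathcal S'(V_0)=N(u+v)-N(u)-N(v)+O(\lambda^2\eta)=\lambda^2R_0+O(\lambda^2\eta).
\]
Here $R_0$ is the part of $N_2(A_1)$ that is bilinear in $P$ and $Q$; it is independent of $t$. Let $w$ be the $t$-independent part of $A_2$, so that $Lw=-R_0$. Let $\chi(t)$ be a cutoff function that vanishes at both ends and equals $1$ on $[-T+1,-1]$. Put $V=V_0+\lambda^2\chi w$.

Then $\mathcal S'(V)=O(\lambda^2\eta)$, and so $\norm{\mathcal S'(V)}_*\le C\lambda^2$. By \eqref{eqn:approx}, $\norm{A-V}\le C\lambda^2$, which gives the last assertion of the proposition, and $S_T=\mathcal S(V)+O(\lambda^4)$. Taylor's formula gives
\[
\mathcal S(V)=\mathcal S(V_0)+\lambda^4T\big(\langle R_0,w\rangle+\mathcal L_2(w)\big)+O(\lambda^4),
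\]
where the pairing is taken on one slice.

{\bf Step 4.} The coefficient of $\lambda^4T$. Let $\hat A_2$ be the sum of $w$ and the terms of $u$ and $v$ of exponent $\pm4$, with the powers of $\lambda$ removed. By Steps 1 and 3, the coefficient is
\[
d_4+\langle R_0,w\rangle+\mathcal L_2(w)=\big[\mathcal L_4(A_1)+\mathcal L_3'(A_1)\hat A_2+\mathcal L_2(\hat A_2)\big]_0 .
\]
We may integrate by parts in $t$ inside $[\,\cdot\,]_0$, because the derivative of a sum of exponentials has no constant term. By Lemma \ref{lem:half}, $L(\hat A_2-A_2)=0$. Hence $[\mathcal L_2(\hat A_2)]_0=[\mathcal L_2(A_2)]_0$. Also $L\hat A_2=-N_2(A_1)$, so $[\mathcal L_3'(A_1)\hat A_2]_0=-2[\mathcal L_2(\hat A_2)]_0$. The coefficient is therefore $J$. This proves \eqref{eqn:expand} with $\mathcal R=O(\lambda^4)$.

{\bf Step 5.} Derivatives. Cauchy's estimate bounds $\nabla_{\alpha,\beta}\mathcal R$ on a smaller ball. For $\partial_T\mathcal R$, consider
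\begin{equation}\label{eqn:theta}
\mathcal S^\theta(A)=\frac12\int_{-T}^0\int_{S^3}\theta^{-1}\abs E^2+\theta\abs B^2 .
\end{equation}
For real $\theta$ near $1$, rescaling $t$ shows that its critical value is $S_{\theta T}$. Lemmas \ref{lem:dirichlet} and \ref{lem:linear} hold uniformly for $\theta$ in a fixed small complex disc about $1$. So does Lemma \ref{lem:half}, with $e^{nt}$ replaced by $e^{n\theta t}$.

If $\abs{\theta-1}\le1/T$, then $\abs{e^{n\theta t}}$ is comparable to $e^{nt}$ on $[-T,0]$. Steps 1--4 then apply unchanged and give \eqref{eqn:expand}, with $T$ replaced by $\theta T$ and with remainder $O(\lambda^4)$. The coefficients obtained are independent of $T$ and holomorphic in $\theta$ on the fixed disc. For real $\theta$ they equal the original ones, by uniqueness of asymptotic expansions, so they equal them for all $\theta$. Thus $\mathcal R$ extends holomorphically to the disc of radius $1$ about $T$, and it is $O(\lambda^4)$ there. Cauchy's estimate finishes the proof.
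\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
\subsection{The balancing law}
We prove Theorem \ref{thm:law}. Fix $\delta$ so small that, at each vertex, the balls $B_{4\delta}(x_e)$ are disjoint and flat, and lie in $B_{1/\delta}$ if the vertex is a bubble. By \eqref{eqn:noneck}, we may also assume that Lemma \ref{lem:gauge} applies on each neck, and that the resulting form $A_{k,e}$ and its traces are small enough for Lemma \ref{lem:dirichlet} and Proposition \ref{prop:expand}. Define $T_{k,e}$ and $\lambda_{k,e}$ by \eqref{eqn:tT}. Since $D_k$ is Yang-Mills, $A_{k,e}$ is the solution of the Dirichlet problem for its own traces.

{\bf Step 1.} Coordinates near the bubble tree. For each vertex $v$, let $M_v$ be $M$, or the closed ball of radius $1/\delta$, with the balls $B_\delta(x_e)$ removed. Let $\chi_e$ be a cutoff function equal to $1$ on $B_{2\delta}(x_e)$ and supported in $B_{4\delta}(x_e)$. For small $p=(p_e)$, with $p_e\in\Real^4$, the map $\Psi_p(x)=x+\sum_e\chi_e(x)p_e$ moves the center of each removed ball to $x_e+p_e$. The metric is flat where $\Psi_p$ is not the identity, so its pullback $g_p$ is a polynomial in $p$. Put $p_{k,e}=x_{k,e}-x_e$.

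The connections $\Psi_{p_k}^*D_k$ on $M_v$ converge smoothly to $D_v$. By Lemma \ref{lem:gauge}, the boundary trivializations supplied by the necks converge as well. So we may regard all these connections as living on one bundle with a fixed boundary trivialization.

The Dirichlet Laplacian of $D_v$ on sections of the adjoint bundle is invertible. By the implicit function theorem, after gauge transformations equal to the identity on $\partial M_v$, the connections take the form $D_v+b_{k,v}$, where $b_{k,v}\to0$ in the Hilbert space
\[
\mathcal H_v=\{b\in H^1(M_v):\ D_v^*b=0,\ \text{the pullback of $b$ to $\partial M_v$ is coclosed}\}.
\]
Let $z=(p,(b_v))$ range over the product of the space of parameters $p$ with all the $\mathcal H_v$. The sequence gives points $z_k\to0$. The traces $\alpha_e(z),\beta_e(z)\in\mathcal B$ at the two ends of $e$ are continuous affine functions of $z$. Define
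\[
\mathcal F(z,(T_e))=\sum_v\mathcal{YM}_{g_p}(D_v+b_v)+\sum_eS_{T_e}(\alpha_e,\beta_e).
\]

{\bf Step 2.} The point $(z_k,(T_{k,e}))$ is critical for $\mathcal F$. A variation of $b_v$ induces variations of the neck solutions, and the tangential parts agree along the common boundary spheres. The derivative of $\mathcal F$ is the first variation of the energy of $D_k$. It vanishes by Stokes' theorem and the Yang-Mills equation.

The stress-energy tensor of $D_k$ is divergence free and trace free, and $D_k$ is smooth on the ball enclosed by any cross-section of a neck. So the flux of this tensor through the cross-section, contracted with a translation or with the dilation field, is zero. The flux for translations is the derivative of $\mathcal F$ in $p_e$. The flux for the dilation is a multiple of $\int_{S^3}\abs B^2-\abs E^2$. Differentiating \eqref{eqn:theta} at $\theta=1$ then gives $\partial_{T_e}\mathcal F=0$.

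{\bf Step 3.} The limiting coefficients. By Proposition \ref{prop:expand}, $\abs{A_{k,e}}_t\le C\eta^2$. Together with Lemma \ref{lem:gauge}, this shows that our gauge gives the natural identification. At the two ends, $A_{k,e}$ converges to $u(\alpha_e(0))$ and $v(\beta_e(0))$, which therefore represent the parent and the child. By \eqref{eqn:dphi} and \eqref{eqn:tT}, their leading coefficients are
\begin{equation}\label{eqn:PQ}
P^\pm_i=\tfrac12\delta^2F^L_{\pm,i},\qquad Q^\pm_i=\tfrac12\delta^2F^R_{\mp,i}.
\end{equation}

The Yang-Mills equation contains $d_a^*E=0$. Integrating it over a slice gives $\int_{S^3}\sum_l[a_l,E_l]=0$, the sum being over an orthonormal frame. For $\abs{t+T/2}\le1$ we have
\[
A_{k,e}=e^{2t}u_2+\lambda^2e^{-2t}v_2+O(\lambda^{3/2}),
\]
where the first two terms are $O(\lambda)$ and are computed from the traces at $z_k$. Integrating over this range of $t$ gives $-4\lambda^2\sum_{\pm,i}[P^\pm_i,Q^\pm_i]=O(\lambda^{5/2})$. In the limit, $\tr C^++\tr C^-=0$. Comparing \eqref{eqn:J} with \eqref{eqn:calJ}, we now find
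\begin{equation}\label{eqn:JJ}
J(\alpha_e(0),\beta_e(0))=-2(\delta^2/2)^4\,\mathcal J_e .
\end{equation}

{\bf Step 4.} The analytic part of $\mathcal F$. Let
\[
\mathcal E(z)=\sum_v\mathcal{YM}_{g_p}(D_v+b_v)+\sum_e\big(S_\infty(\alpha_e)+S_\infty(\beta_e)\big),
\]
\[
\mathcal W(z,m,\lambda)=\mathcal E(z)+\sum_e\big((m_e\lambda)^2I_2+(m_e\lambda)^3I_3\big)(\alpha_e,\beta_e).
\]
The function $\mathcal W$ is real analytic near $(0,\mu,0)$. Put $\lambda_k=\max_e\lambda_{k,e}$, $T_k=-\log\lambda_k$ and $m_{k,e}=\lambda_{k,e}/\lambda_k$, so that $m_k\to\mu$.

By Step 2 and Proposition \ref{prop:expand}, at the point $(z_k,m_k,\lambda_k)$ we have $\nabla_z\mathcal W=O(\lambda_k^4T_k)$ and
\[
m_e\partial_{m_e}\mathcal W=-4\lambda_{k,e}^4T_{k,e}\,J(\alpha_e,\beta_e)+O(\lambda_{k,e}^4).
\]
Note that $T_{k,e}=T_k-\log m_{k,e}$, that $m^3\log m$ is bounded on $(0,1]$, and that $\lambda\partial_\lambda\mathcal W=\sum_em_e\partial_{m_e}\mathcal W$. Therefore
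\begin{equation}\label{eqn:almost}
\norm{\nabla_{z,m}\mathcal W}\le C\lambda_k^4T_k,\qquad\lambda\partial_\lambda\mathcal W=(c+o(1))\lambda_k^4T_k,
\end{equation}
where $c=-4\sum_e\mu_e^4J(\alpha_e(0),\beta_e(0))$. In particular, $\nabla\mathcal E(0)=0$. By \eqref{eqn:JJ}, it remains to prove that $c=0$.

{\bf Step 5.} Reduction to finite dimensions. On $\mathcal H_v$, the elliptic estimate for prescribed tangential boundary values reads
\[
\norm b_{H^1}\le C\big(\norm{D_vb}_{L^2}+\norm{b|_{\partial M_v}}_{H^{1/2}}+\norm b_{L^2}\big),
\]
where $b|_{\partial M_v}$ is the pullback. Together with \eqref{eqn:coercive}, this shows that the Hessian of $\mathcal E$ at $0$ is the sum of a coercive form and a compact form. So it has a finite-dimensional kernel $K$ and is invertible on $K^\perp$.

Write $z=\zeta+\xi$ with $\zeta\in K$ and $\xi\in K^\perp$. The analytic implicit function theorem solves $\nabla_\xi\mathcal W=0$ by $\xi=\Xi(\zeta,m,\lambda)$. Set $W(\zeta,m,\lambda)=\mathcal W(\zeta+\Xi,m,\lambda)$. This is a real analytic function of finitely many variables, and its first derivatives are the corresponding partial derivatives of $\mathcal W$ at $\zeta+\Xi$.

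By \eqref{eqn:almost}, $\norm{\xi_k-\Xi(\zeta_k,m_k,\lambda_k)}\le C\lambda_k^4T_k$. The second derivatives of $\mathcal W$ are bounded, and $\nabla_z(\lambda\partial_\lambda\mathcal W)=O(\lambda^2)$. Hence at $(\zeta_k,m_k,\lambda_k)$,
\[
\abs{\nabla_{\zeta,m}W}\le C\lambda_k^4T_k,\qquad\lambda\partial_\lambda W=(c+o(1))\lambda_k^4T_k .
\]
Lemma \ref{lem:tame}, with $x=(\zeta,m-\mu)$, gives $c=0$. This proves Theorem \ref{thm:law}.

\subsection{Instanton bubbles}
We prove Corollary \ref{cor:tree}. If one end of $e$ is an instanton, then one of the four triples $F^L_\pm,F^R_\pm$ vanishes. Then the last sum in \eqref{eqn:calJ} is zero, and so is one of $C^\pm$. By the Gauss law both traces are zero. Thus
\[
\mathcal J_e=\sum_\pm\abs{C^\pm_{\rm s}}^2+3\abs{C^\pm_{\rm a}}^2,
\]
and \eqref{eqn:law} forces $C^\pm=0$ at every shortest neck.

Now let $e$ be a shortest neck whose child $D_b$ is ASD and carries no further bubbles. We drop $e$ from the notation and work in the coordinates of the parent.

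{\bf Step 1.} A closed SD form on the bubble. By \eqref{eqn:noneck}, the $L^2$ norm of $F^+_{D_k}$ on $B_{2\delta}(x_k)$ is small if $\delta$ is small. On a flat domain, the Weitzenb\"ock formula gives $\nabla^*\nabla F^+=F^+\#F^+$, an equation whose right side does not involve $F^-$. The usual $\varepsilon$-regularity argument for $\abs{F^+}$ therefore bounds $F^+_{D_k}$ on $B_\delta(x_k)$, uniformly in $k$.

Write $F^+_{D_k}=\sum\psi_{k,i}\Phi_{+,i}$. This form is $D_k$-closed, and closedness is an elliptic condition on SD forms. Hence the bounded sections $\psi_{k,i}(x_k+r_kx)$ converge locally smoothly to bounded sections $\psi_i$ over $\Real^4$, and
\[
D_b\Big(\sum_i\psi_i\Phi_{+,i}\Big)=0.
\]
Since $D_b$ is ASD, the Weitzenb\"ock formula gives $\nabla^*\nabla\psi_i=0$.

{\bf Step 2.} The value of $\psi$ at infinity. Suppose that $\Psi=\sum\psi_i\Phi_{+,i}$ is closed for a connection $d+a+f\,dt$ on an annulus, and let $\bar\psi_i(t)$ be the mean of $\psi_i$ over the slice. The form $d(e^{-2t}\phi_{+,i})$ is ASD, so its wedge product with $\Psi$ vanishes. Applying Stokes' theorem to $\Psi\wedge e^{-2t}\phi_{+,i}$ gives
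\begin{equation}\label{eqn:mean}
\frac{d\bar\psi_i}{dt}=\int_{S^3}\sum_{l,j}\epsilon_{ilj}[a_l,\psi_j]-[f,\psi_i],\qquad a_l=\langle a,\phi_{+,l}\rangle .
\end{equation}
On the neck, $A_k=O(\eta^2)$ and $\psi_k$ is bounded. So the means of $\psi_k$ at $t=-\ell$ and at $t=-T_k+\ell$ differ by $O(e^{-2\ell})$. Let $k\to\infty$ and then $\ell\to\infty$. In the gauge $D_b=d+v$, we obtain $\bar\psi_i(s)\to F^L_{+,i}$ as $s\to\infty$.

{\bf Step 3.} The sections $\psi_i$ are parallel. Let $h(s)$ be the mean of $\abs\psi^2=\sum\abs{\psi_i}^2$ over the sphere of radius $\rho=e^s/\delta$. Since $\nabla^*\nabla\psi=0$, there is a constant $c_0>0$ with
\begin{equation}\label{eqn:hdot}
\dot h(s)=c_0\,\rho^{-2}\int_{B_\rho}\abs{\nabla\psi}^2 .
\end{equation}
As $h$ is bounded, $\int_{\abs x\ge1}\abs x^{-2}\abs{\nabla\psi}^2<\infty$. This integral is the Dirichlet energy of $\psi$ on the half cylinder. By the Poincar\'e inequality, the decay of $v$ and Step 2,
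\[
\norm{\psi-F^L_+}_{L^2([s,s+1]\times S^3)}\to0 .
\]
In particular, $h$ increases to $\abs{F^L_+}^2$.

By \eqref{eqn:PQ} and Lemma \ref{lem:half}, $v=\frac12\delta^2e^{-2s}\sum_lF^R_{-,l}\phi_{+,l}+O(e^{-3s})$. Insert this in \eqref{eqn:mean}. The leading term vanishes because $C^+=0$, and so $\bar\psi=F^L_++o(e^{-2s})$. Consequently
\[
h(s)\ge\abs{\bar\psi(s)}^2\ge\abs{F^L_+}^2-o(e^{-2s}).
\]
If $\nabla\psi$ were not identically zero, \eqref{eqn:hdot} would give $h(s)\le\abs{F^L_+}^2-c_1e^{-2s}$ for large $s$, with $c_1>0$. This is a contradiction. Hence each $\psi_i$ is parallel, and it extends to $S^4$ with the value $F^L_{+,i}$ at $\infty$. Corollary \ref{cor:tree} is proved.

\subsection{One bubble}
We prove Theorem \ref{thm:main}. The only neck is a shortest neck, so Corollary \ref{cor:tree} gives the first assertion of both (1) and (2).

Let $\mathfrak g=\mathfrak{su}(2)$. If the adjoint bundle of $D_b$ has a nonzero parallel section, then $F_{D_b}$ is that section times a harmonic two form on $S^4$, and so $D_b$ is flat. This completes (1). In (2), suppose that neither $F^L_-$ nor $F^R_+$ is zero. Commuting elements of $\mathfrak{su}(2)$ are proportional, so $F^L_{-,i}=\xi_ie_0$ and $F^R_{+,j}=\xi'_je_0$ for one $e_0\in\mathfrak g$ and nonzero $\xi,\xi'\in\Real^3$. By \eqref{eqn:yin}, the vectors $\xi$ and $\xi'$ are both parallel and orthogonal, which is impossible.

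Finally, let $M=S^4$. The inversions in the spheres of radius $\sqrt{r_k}$ about $x_k$ turn $D_k$ into a sequence of Yang-Mills connections in which the limit and the bubble have exchanged roles. Part (1), with the appropriate orientation, then gives the last assertion of (2). Reversing the orientation of $M$ exchanges SD and ASD. \qed

\appendix
\section{A linear equation on the half cylinder}
\begin{lem}\label{lem:linear}
Let $\gamma\in\{\frac32,\frac52,\frac72,\frac92\}$, and let $A\in\mathcal X((-\infty,0])$ satisfy $\abs{LA}^*_t\le Ke^{\gamma t}$. Then $A=\sum_{2\le n<\gamma}e^{nt}a_n+A'$, where $\curl^2a_n=n^2a_n$ and
\[
\sum_n\norm{a_n}_{L^2}+\sup_te^{-\gamma t}\abs{A'}_t\le C\big(K+\norm{a(0)}_{H^{1/2}}\big).
\]
The terms depend linearly on $A$. The same holds, uniformly for complex $\theta$ near $1$, for the linearized equation of \eqref{eqn:theta}, with $e^{n\theta t}$ in place of $e^{nt}$.
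\end{lem}
\begin{proof}
The equation for $f$ is solved slice by slice. The decaying solution of the homogeneous equation with trace $a(0)$ has the required expansion, by separation of variables. So we may assume that $f=0$ and $a(0)=0$. Let $R=LA$.

On each of the finitely many eigenspaces with $n<\gamma$, the equation is an ODE. It has the particular solution
\[
-\frac1n\int_{-\infty}^t\sinh(n(t-t'))R(t')\,dt'=O(Ke^{\gamma t}),
\]
and $a$ differs from it by a multiple of $e^{nt}$, determined by $a(0)=0$.

On the sum of the remaining eigenspaces, $\abs{\curl}\ge\gamma+\frac12$. Test the equation with $\omega^2\bar a$, where $\omega=e^{-(\gamma+1/4)\abs{t-t_0}}$. The real part of the left side is
\[
\int\abs{\partial_t(\omega a)}^2+\abs{\curl(\omega a)}^2-\dot\omega^2\abs a^2\ge c\norm{\omega a}^2 .
\]
Therefore $\abs a_{t_0}^2\le C\int\omega^2K^2e^{2\gamma t}dt\le CK^2e^{2\gamma t_0}$. Both arguments are stable when $\theta$ is close to $1$.
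\end{proof}

\section{A lemma on analytic functions}
We use the globally subanalytic sets, which form a polynomially bounded o-minimal structure, and call them \emph{definable}. They include the graphs of analytic functions restricted to compact boxes. We need the following standard facts, for which see \cite{DM}.
\begin{itemize}
\item Definable families of nonempty sets have definable selections.
\item Definable sets and functions admit $C^1$ cell decompositions. In a definable family of functions of one variable, the number of intervals of monotonicity is uniformly bounded.
\item A definable function on $(0,s_0)$ has a limit in $[-\infty,\infty]$ at $0$. If it is positive, it is at least $s^N$ near $0$ for some $N$.
\end{itemize}

\begin{lem}\label{lem:tame}
Let $W(x,\lambda)$ be real analytic near the origin of $\Real^n\times\Real$. Let $(x_k,\lambda_k)\to0$ with $\lambda_k>0$, and put $T_k=-\log\lambda_k$. Suppose that at $(x_k,\lambda_k)$,
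\[
\abs{\nabla_xW}\le C\lambda_k^4T_k,\qquad\lambda\partial_\lambda W=(c+o(1))\lambda_k^4T_k .
\]
Then $c=0$.
\end{lem}
\begin{proof}
Suppose not. Changing the sign of $W$ if necessary, assume $c>0$. Let $Y$ be the definable set of points $(x,\lambda,s)$ in a small closed box, with $\lambda,s>0$, such that
\[
\lambda\partial_\lambda W=\lambda^4/s,\qquad\abs{\nabla_xW}\le C'\lambda^4/s,
\]
where $C'=2C/c$. For large $k$, it contains $(x_k,\lambda_k,s_k)$ for some $s_k\sim1/(cT_k)$.

Call a set of the form $\{0<s<s_0,\ 0<\lambda<s^N\}$ a \emph{cusp}. By cell decomposition and polynomial boundedness, a definable subset of the $(\lambda,s)$-plane either contains a cusp or is disjoint from one. Every cusp contains $(\lambda_k,s_k)$ for all large $k$, because $\lambda_k$ is exponentially small in $1/s_k$. Hence a definable set containing all but finitely many of these points contains a cusp.

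Over the projection of $Y$, choose a definable function $x(\lambda,s)$ with $(x,\lambda,s)\in Y$ and $\abs x$ minimal. It is defined and $C^1$ on a cusp. Since $\abs{x(\lambda_k,s_k)}\le\abs{x_k}\to0$, for every $\epsilon>0$ there is a cusp on which $\abs x\le\epsilon$. There is also a number $K$, independent of $\lambda$ and $\epsilon$, which bounds the number of intervals of monotonicity of each coordinate of $s\mapsto x(\lambda,s)$. Put $w(\lambda,s)=W(x(\lambda,s),\lambda)$.

First fix $s$. As $\lambda\to0$, each coordinate of $\lambda\partial_\lambda x$ has a limit, and this limit is $0$ because $x$ is bounded. So $\lambda\partial_\lambda w=(1+o(1))\lambda^4/s$. Integrating,
\begin{equation}\label{eqn:w}
w(\lambda,s)=w(0^+,s)+\frac{\lambda^4}{4s}+o(\lambda^4).
\end{equation}

Next fix $\epsilon$, then a small $s$, and let $\lambda$ be small. The curve $x(\lambda,\cdot)$ on $[s,2s]$ has length at most $2nK\epsilon$. Since $\partial_sw=\nabla_xW\cdot\partial_sx$,
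\[
\abs{w(\lambda,s)-w(\lambda,2s)}\le2nKC'\epsilon\,\lambda^4/s .
\]
Letting $\lambda\to0$ shows that $w(0^+,s)=w(0^+,2s)$. Then \eqref{eqn:w} gives $\frac18\le2nKC'\epsilon$, which is false for small $\epsilon$.
\end{proof}

\section{Computation on the cylinder}\label{app:compute}
We prove Lemma \ref{lem:compute}. Write $A_1=a=\sum X^\pm_i\phi_{\pm,i}$, where $X^\pm=P^\pm e^{2t}+Q^\pm e^{-2t}$. Then
\begin{equation}\label{eqn:aa}
\tfrac12*[a\wedge a]=\sum_{\pm,i}(X^\pm\times X^\pm)_i\phi_{\pm,i}+\sum_{i,j}[X^+_i,X^-_j]\sigma_{ij}.
\end{equation}
The cubic part of the energy density is
\[
\mathcal L_3=\int_{S^3}\langle\curl a,\tfrac12*[a\wedge a]\rangle-\langle\dot a-df,[a,f]\rangle .
\]
Hence the first component of $N_2(A_1)$ is the coclosed part of $\frac12\curl*[a\wedge a]+*[a\wedge\curl a]$. Since $\sigma_{ij}$ is exact, it equals $\sum\pm6(X^\pm\times X^\pm)_i\phi_{\pm,i}$. The second component is the part of $-\sum_l[\dot a_l,a_l]$ with mean zero, namely
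\[
-\sum_{i,j}\big([\dot X^+_i,X^-_j]-[X^+_i,\dot X^-_j]\big)\tau_{ij}=-4\sum_{i,j}Z_{ij}\tau_{ij}.
\]
The operator $L$ multiplies $e^{4t}\phi_{\pm,i}$ and $e^{-4t}\phi_{\pm,i}$ by $-12$. It multiplies $\phi_{\pm,i}$ by $4$ and $\tau_{ij}dt$ by $8$. This gives the formula for $A_2$.

Put
\[
\kappa^\pm=\langle P^\pm\times P^\pm,Q^\pm\times Q^\pm\rangle,\qquad\nu^\pm=\abs{P^\pm\times Q^\pm}^2,\qquad\kappa=\sum_{i,j}\langle[P^+_i,P^-_j],[Q^+_i,Q^-_j]\rangle .
\]
From \eqref{eqn:tau}, \eqref{eqn:aa} and the formula for $A_2$,
\begin{align*}
[\mathcal L_4(A_1)]_0&=\sum_\pm(\kappa^\pm+2\nu^\pm)+\tfrac13\sum_{i,j}\abs{[P^+_i,Q^-_j]+[Q^+_i,P^-_j]}^2+\tfrac23\kappa,\\
[\mathcal L_2(A_2)]_0&=\sum_\pm(-3\kappa^\pm+18\nu^\pm)+\tfrac13\sum_{i,j}\abs{Z_{ij}}^2 .
\end{align*}
Therefore
\[
J=\sum_\pm(4\kappa^\pm-16\nu^\pm)+\tfrac43\sum_{i,j}\langle[P^+_i,Q^-_j],[Q^+_i,P^-_j]\rangle+\tfrac23\kappa .
\]
By definition, $\nu^\pm=\frac12\abs{C^\pm_{\rm a}}^2$. The Jacobi identity and invariance of the inner product give
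\[
\langle[\xi_1,\xi_2],[\xi_3,\xi_4]\rangle=\langle[\xi_1,\xi_3],[\xi_2,\xi_4]\rangle-\langle[\xi_1,\xi_4],[\xi_2,\xi_3]\rangle .
\]
Applying this to $\kappa^\pm$ and to $\kappa$, we obtain
\begin{gather*}
2\kappa^\pm=\abs{\tr C^\pm}^2-\abs{C^\pm_{\rm s}}^2+\abs{C^\pm_{\rm a}}^2,\\
\sum_{i,j}\langle[P^+_i,Q^-_j],[Q^+_i,P^-_j]\rangle=\kappa-\langle\tr C^+,\tr C^-\rangle .
\end{gather*}
Substitution yields \eqref{eqn:J}.

\end{document}
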